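\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{EX}{Example}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CC}{\mathbf{C}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\mor}{\mathit{mor}}

\title{Small Ramsey degrees as minima:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of Ma\v sulovi\'c's theorem that small Ramsey degrees in a
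  category are the minima of the corresponding big ones. The statement needs a correction. When the
  minimum ranges over universal locally finite objects, as it does in the latest version of the
  theorem, the formula is false: vector spaces over a finite field with at least three elements
  are a counterexample. We prove the formula for a larger class, which contains all these objects
  as well as the object originally proposed as the minimizer. The hypotheses on the category are
  unchanged, and one argument covers degrees for objects and degrees for morphisms.

  \bigskip
  \noindent\textbf{AMS Subj.\ Classification (2020):} 05C55, 18A99
\end{abstract}

\section{Introduction}

The finite and the infinite version of Ramsey's Theorem~\cite{Ramsey} have each given rise to a
numerical invariant. Color the copies of a finite structure $A$ with finitely many colors. The
\emph{small Ramsey degree} $t(A)$, which goes back to Fouch\'e~\cite{fouche}, is the number of colors
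we may be forced to keep on a copy of a prescribed finite structure inside a well-chosen larger one.
The \emph{big Ramsey degree} $T(A,S)$, defined in general by Kechris, Pestov and
Todor\v cevi\'c~\cite{KPT}, is the number we may be forced to keep on a copy of an infinite
structure $S$ inside $S$ itself. For relational structures, compactness shows that the small degree
in the age of $S$ is at most the big degree in $S$ (see~\cite{Zucker-2}). The inequality can be
strict: a two-element chain has small degree 1, while its big degree in the rationals
is~2 (see~\cite{devlin}).

Ma\v sulovi\'c~\cite{bvs} observed that the gap can be closed in the setting of categories. His
Theorem~4.1 asserts that if $\CC$ is a directed small category with finite hom-sets whose morphisms
are mono, then
\begin{equation}\label{eq.min}
  t_\CC(A) = \min_{\SS,\,S} T_\SS(A,S),
\end{equation}
both for objects and for morphisms. Here $\SS$ contains $\CC$ as a full subcategory and $S$ is an
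object of $\SS$ universal for $\CC$. The revised version of~\cite{bvs}, prompted by a remark of
M.~Strohmeier, also requires $S$ to be locally finite. The argument establishes two facts:
\begin{itemize}
\item[(I)] $t_\CC(A) \le T_\SS(A,S)$ whenever $S$ is universal and locally finite;
\item[(II)] $t_\CC(A) = T_{\Sub(\CC)}(A,\Sigma)$ for an explicit object $\Sigma$ of the so-called
  power construction $\Sub(\CC)$.
\end{itemize}
However, $\Sigma$ is not locally finite, and we show that no other choice can repair this:
\emph{with the minimum restricted to locally finite objects, \eqref{eq.min} is false}. So we cannot
prove the statement as printed. We prove (I) and (II) under the original hypotheses, and we prove
\eqref{eq.min} with ``locally finite'' relaxed to ``weakly locally finite''. The only assertion
given up is the false one, that a locally finite object always attains the minimum.

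The corrected statement also has a shorter proof. The proof in~\cite{bvs}, the only one we know of,
uses a compactness lemma imported from~\cite{kpt-cat} for~(I), separate arguments for the two
inequalities in~(II), and two further propositions (3.1 and~3.3 there) to pass from morphisms to
objects. Here a single finite subcover gives both (I) and one half of~(II). The other half takes one
paragraph, without the auxiliary subcategories and the cofinality argument of~\cite{bvs}. No passage
from morphisms to objects is needed, and the only result we quote in the proof is Tychonoff's theorem.

Several ingredients come from earlier work. The power construction and the idea of a pigeonhole
argument on sets of colors are from~\cite{bvs}. The use of Tychonoff's theorem is standard, and
appears in this context in~\cite[Section~3]{kpt-cat}. Treating both kinds of degrees through a
subgroup of $\Aut(A)$ is from~\cite{approx}. Weak local finiteness is a finitary relative of the
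cocone condition in~\cite{bigrd}.

In Section~\ref{sec.prelim} we fix the categorical terminology, and in Section~\ref{sec.degs} we
define the degrees. Section~\ref{sec.min} contains the theorem and its proof. In
Section~\ref{sec.ex}, on which the proof does not depend, we show that the correction is necessary.

\section{Preliminaries}\label{sec.prelim}

All categories are locally small, and composition is denoted by a dot. A morphism $r$ is \emph{mono}
if $r\cdot f = r\cdot g$ implies $f=g$. A category is \emph{directed} if any two of its objects, and
hence any finitely many, have morphisms into a common object.

Let $\CC$ be a full subcategory of $\SS$ and let $S\in\Ob(\SS)$. As in~\cite{bvs}, $S$ is
\emph{universal for $\CC$} if $\hom(B,S)$ is a nonempty set of monos for each $B\in\Ob(\CC)$. It is
\emph{locally finite for $\CC$} if any two morphisms from objects of $\CC$ to $S$ factor through a
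common $r : D\to S$ with $D\in\Ob(\CC)$, and among such factorizations there is one which factors
through all the others. This last clause will play no role.

We say that $S$ is \emph{weakly locally finite for $\CC$} if for every $B\in\Ob(\CC)$ and all
$e_1,\dots,e_m\in\hom(B,S)$ there are $C\in\Ob(\CC)$ and $p_1,\dots,p_m\in\hom(B,C)$ such that
\begin{equation}\label{eq.wlf}
  e_i\cdot f = e_j\cdot g \quad\Longrightarrow\quad p_i\cdot f = p_j\cdot g
\end{equation}
for all $i,j$, all $A\in\Ob(\CC)$ and all $f,g\in\hom(A,B)$. Informally, the overlaps among finitely
many copies of $B$ in $S$ can be reproduced in an object of~$\CC$, which need not map to~$S$.

\section{Ramsey degrees for objects and morphisms}\label{sec.degs}

Fix an object $A$ and a subgroup $G$ of $\Aut(A)$. For an object $X$ put
$$
  \binom XA = \{f\cdot G : f\in\hom(A,X)\}.
$$
A morphism $Y\to X$ maps $\binom YA$ to $\binom XA$ by composition. With $k=\{0,\dots,k-1\}$, we write
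$X\longrightarrow(Y)^A_{k,n}$ if every coloring $\chi:\binom XA\to k$ admits a $w\in\hom(Y,X)$ with
$|\chi(w\cdot\binom YA)|\le n$.

The \emph{small degree} $t^G_\CC(A)$ is the least $n\ge1$ such that for all $k\ge2$ and
$B\in\Ob(\CC)$ some $C\in\Ob(\CC)$ satisfies $C\longrightarrow(B)^A_{k,n}$. The \emph{big degree}
$T^G_\SS(A,S)$ is the least $n\ge1$ such that $S\longrightarrow(S)^A_{k,n}$ in $\SS$ for all $k\ge2$.
A degree is $\infty$ if there is no such~$n$.

For $G=\{\id_A\}$ these are the degrees for morphisms, $t^\mor$ and $T^\mor$, of~\cite{bvs}. For
$G=\Aut(A)$ they are the degrees for objects, $t$ and~$T$. Note that $\Aut(A)$ is the same group in a
category and in any full subcategory containing~$A$.

\section{The minimum formula}\label{sec.min}

\begin{THM}\label{thm.main}
  Let $\CC$ be a directed small category with finite hom-sets whose morphisms are mono. For every
  $A\in\Ob(\CC)$ and every subgroup $G$ of $\Aut(A)$,
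  $$
    t^G_\CC(A) = \min_{\SS,\,S} T^G_\SS(A,S),
  $$
  where $\SS$ ranges over the locally small categories having $\CC$ as a full subcategory, and $S$
  over the objects of $\SS$ which are universal and weakly locally finite for~$\CC$. This range
  includes all universal locally finite objects. The minimum is attained, for all $A$ and $G$ at
  once, by the object $\Sigma$ of $\Sub(\CC)$ defined below.
\end{THM}

Throughout this section $\CC$, $A$ and $G$ are as in the theorem. We begin with the lower bound.

\begin{PROP}\label{prop.lower}
  If $S\in\Ob(\SS)$ is universal and weakly locally finite for $\CC$, then
  $t^G_\CC(A)\le T^G_\SS(A,S)$.
\end{PROP}
\begin{proof}
  Suppose that $n=T^G_\SS(A,S)$ is finite, and fix $B\in\Ob(\CC)$ and $k\ge2$. The colorings
  $\binom SA\to k$ form a compact space in the product topology. For $e\in\hom(B,S)$ let $O_e$ be
  the set of colorings that take at most $n$ values on $e\cdot\binom BA$. It is open because
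  $\binom BA$ is finite. These sets cover the space: if $w:S\to S$ witnesses
  $S\longrightarrow(S)^A_{k,n}$ for a coloring, then that coloring lies in $O_{w\cdot b}$ for any
  $b:B\to S$. Take a finite subcover $O_{e_1},\dots,O_{e_m}$, and then $C$ and $p_1,\dots,p_m$ as
  in~\eqref{eq.wlf}.

  Given $\chi:\binom CA\to k$, define $\chi':\binom SA\to k$ by
  $$
    \chi'(e_i\cdot x)=\chi(p_i\cdot x) \qquad \textstyle\bigl(1\le i\le m,\ x\in\binom BA\bigr),
  $$
  and by 0 elsewhere. This is well defined: if $e_i\cdot f=e_j\cdot g\cdot\alpha$ with $\alpha\in G$,
  then $p_i\cdot f=p_j\cdot g\cdot\alpha$ by~\eqref{eq.wlf}. Since $\chi'$ lies in some $O_{e_i}$, we
  get $|\chi(p_i\cdot\binom BA)|\le n$. Thus $C\longrightarrow(B)^A_{k,n}$.
\end{proof}

Next, recall the power construction. The objects of $\Sub(\CC)$ are the subsets of $\Ob(\CC)$. A
morphism $w:X\to Y$ is a family $(w_B)_{B\in X}$ of $\CC$-morphisms with $\dom(w_B)=B$ and
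$\cod(w_B)\in Y$. Composition is given by $(v\cdot w)_B=v_{\cod(w_B)}\cdot w_B$. Identifying $B$ with
$\{B\}$ makes $\CC$ a full subcategory of $\Sub(\CC)$. Let $\Sigma=\Ob(\CC)$. Then
$$
  \hom(B,\Sigma)=\bigsqcup_{C\in\Ob(\CC)}\hom(B,C), \qquad
  \hom(\Sigma,\Sigma)=\prod_{B\in\Ob(\CC)}\hom(B,\Sigma),
$$
and for every $w:\Sigma\to\Sigma$ we have
\begin{equation}\label{eq.act}
  w\cdot\binom\Sigma A=\bigcup_{B\in\Ob(\CC)} w_B\cdot\binom BA .
\end{equation}

\begin{LEM}\label{lem.wlf}
  $(a)$ Every object which is universal and locally finite for $\CC$ is weakly locally finite
  for~$\CC$.

  $(b)$ $\Sigma$ is universal and weakly locally finite for~$\CC$.
\end{LEM}
\begin{proof}
  $(a)$ By induction on $m$, any $e_1,\dots,e_m:B\to S$ factor as $e_i=r\cdot p_i$ through one
  $r:C\to S$ with $C\in\Ob(\CC)$. As $r$ is mono, \eqref{eq.wlf} holds.

  $(b)$ The set $\hom(B,\Sigma)$ contains $\id_B$. Its elements are mono in $\Sub(\CC)$ because they
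  are mono in $\CC$ and act on families componentwise. Let $e_1,\dots,e_m\in\hom(B,\Sigma)$, say
  $e_i\in\hom(B,C_i)$. By directedness, choose $C\in\Ob(\CC)$ and one morphism $h_D:D\to C$ for each
  $D\in\{C_1,\dots,C_m\}$. Put $p_i=h_{C_i}\cdot e_i$. If $e_i\cdot f=e_j\cdot g$ then $C_i=C_j$, so
  $p_i\cdot f=p_j\cdot g$.
\end{proof}

\begin{PROP}\label{prop.upper}
  $T^G_{\Sub(\CC)}(A,\Sigma)\le t^G_\CC(A)$.
\end{PROP}
\begin{proof}
  Suppose that $n=t^G_\CC(A)$ is finite and let $\chi:\binom\Sigma A\to k$. Call $J\subseteq k$ a
  \emph{palette} for $B\in\Ob(\CC)$ if $|J|\le n$ and $\chi(e\cdot\binom BA)\subseteq J$ for some
  $e:B\to\Sigma$. Every $B$ has a palette, as we see by restricting $\chi$ to $\binom CA$ where
  $C\longrightarrow(B)^A_{k,n}$. If there is a morphism $B\to B'$, then composing with it shows that
  a palette for $B'$ is a palette for~$B$. Hence some $J$ is a palette for all objects. Otherwise
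  each of the finitely many $J\subseteq k$ would fail for some $B_J$, and an object receiving
  morphisms from all the $B_J$ would have no palette. For each $B$ choose $w_B:B\to\Sigma$ with
  $\chi(w_B\cdot\binom BA)\subseteq J$. By~\eqref{eq.act}, the endomorphism $w=(w_B)$ of $\Sigma$
  satisfies $\chi(w\cdot\binom\Sigma A)\subseteq J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
  By Lemma~\ref{lem.wlf}, the range of the minimum includes $\Sigma$ and all universal locally
  finite objects. By Proposition~\ref{prop.lower} no object in the range gives less than
  $t^G_\CC(A)$, and by Proposition~\ref{prop.upper} the object $\Sigma$ gives no more.
\end{proof}

\section{Local finiteness is too restrictive}\label{sec.ex}

If $\CC$ has two distinct objects $B$ and $B'$, then $\Sigma$ is not locally finite for~$\CC$. Indeed,
$\id_B\in\hom(B,\Sigma)$ and $\id_{B'}\in\hom(B',\Sigma)$ have different codomains in $\CC$, whereas
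all the morphisms that factor through a given $r:D\to\Sigma$, $D\in\Ob(\CC)$, have the same one. This
is the gap in the proof of~\cite[Theorem~4.1]{bvs}. We now show that the statement itself fails.

We use the following case of the theorem of Graham, Leeb and Rothschild~\cite{GLR}: for every finite
field $\FF_q$ and all $d$ and $k$ there is an $N$ such that each $k$-coloring of the lines
(one-dimensional subspaces) of $\FF_q^N$ is constant on the lines of some $d$-dimensional subspace.
That the infinite analogue fails for $q\ge3$ is folklore; see~\cite{LNPS} for countable dimension. We
use a coloring of the same kind, and check that it applies to every locally finite object in every
ambient category.

\begin{PROP}\label{prop.counter}
  Let $q\ge3$ be a prime power, let $\CC$ be the category of the spaces $\FF_q^d$, $d\ge1$, with
  injective linear maps, and let $A=\FF_q$. If $\CC$ is a full subcategory of $\SS$ and
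  $S\in\Ob(\SS)$ is universal and locally finite for $\CC$, then
  $$
    t_\CC(A)=1<q-1\le T_\SS(A,S)
  $$
  and
  $$
    t^\mor_\CC(A)\le q-1<(q-1)^2\le T^\mor_\SS(A,S).
  $$
\end{PROP}
\begin{proof}
  For $D\in\Ob(\CC)$ identify $\hom(A,D)$ with $D\setminus\{0\}$ via $f\mapsto f(1)$. The orbits of
  $\Aut(A)=\FF_q^\times$ correspond to the lines, so $t_\CC(A)=1$ by the theorem just quoted. Given a
  coloring of nonzero vectors, apply that theorem to the coloring which assigns to each line the set
  of colors of its $q-1$ nonzero vectors. This gives $t^\mor_\CC(A)\le q-1$.

  Let us turn $V=\hom(A,S)\sqcup\{0\}$ into a vector space. Each $r:D\to S$ with $D\in\Ob(\CC)$ is
  mono, so it induces an injection $\bar r:D\to V$ with $\bar r(0)=0$ and $\bar r(x)=r\cdot x$ for
  $x\ne0$. Transport the linear structure of $D$ to $\bar r(D)$. These spaces cover $V$ (take $D=A$).
  By local finiteness, any two of them are subspaces of a third. Their union $V$ is therefore a
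  vector space, and its dimension is infinite because $S$ is universal. The group $\Aut(A)$ acts on
  $V$ by scalar multiplication. Each $w:S\to S$ induces a map $\bar w:V\to V$ with $\bar w(0)=0$ and
  $\bar w(x)=w\cdot x$ for $x\ne0$. This map is linear, since
  $\bar w\circ\bar r=\overline{w\cdot r}$ for all $r$, and its kernel is trivial. So
  $W=\bar w(V)$ has infinite dimension.

  Fix a well-ordered basis of $V$. For $x\ne0$ let $\lambda(x)$ and $\rho(x)$ be the first and the
  last nonzero coordinate of~$x$. Take any $w$, and $W$ as above. The vectors vanishing on a given
  finite set of coordinates form a subspace of finite codimension, so $W$ contains an infinite
  sequence of nonzero vectors with pairwise disjoint supports. Every infinite sequence of distinct
  ordinals has an infinite increasing subsequence. Applying this twice, we find $u,v\in W$ such that
  the support of $u$ both begins earlier and ends earlier than that of~$v$. Then
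  $$
    \lambda(au+bv)=a\lambda(u), \qquad \rho(au+bv)=b\rho(v) \qquad (a,b\in\FF_q^\times).
  $$
  Thus, for every $w$, the coloring $(\lambda,\rho)$ takes all its $(q-1)^2$ values on
  $w\cdot\hom(A,S)=W\setminus\{0\}$. The coloring $\rho/\lambda$, which is constant on the orbits of
  $\Aut(A)$, takes all its $q-1$ values there. This gives the two lower bounds.
\end{proof}

This $\CC$ satisfies the hypotheses of Theorem~\ref{thm.main}. It also has universal locally finite
objects, for example any infinite-dimensional space in the category of all $\FF_q$-spaces and
injective linear maps. So the minimum over such objects exists, and exceeds the small degree.

Nor can one simply drop local finiteness, which is why the revised version of~\cite{bvs} added it.

\begin{EX}
  Let $\CC$ consist of the finite bipartite graphs, one of each isomorphism type, with embeddings,
  and let $A$ be a single vertex. A proper 2-coloring has no monochromatic edge, so $t_\CC(A)\ge2$.
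  In the category $\SS$ of all graphs and embeddings, the random graph $R$ is universal for~$\CC$. It
  is well known that one class of any finite partition of the vertices of $R$ contains a copy of~$R$.
  Hence $T_\SS(A,R)=1<t_\CC(A)$.
\end{EX}

\end{document}
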